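\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SM}{{\mathscr M}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\udim}{\operatorname{\underline{dim}}}

\begin{document}

\title{Coxeter categories by interpolation}
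\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Fiebig's theorems on the category of modules with a Verma flag that belongs to a reflection faithful representation of a Coxeter system. We identify this category with Soergel's category of filtered bimodules, and its projective objects with the special bimodules and with the global sections of Braden--MacPherson sheaves. Then we deduce Soergel's conjecture for universal Coxeter systems. The proofs rest on an interpolation lemma and on the symmetry of a tensor product.
\end{abstract}
\maketitle

\section{Introduction}

The Hecke algebra of a Coxeter system can be categorified by bimodules over a polynomial ring and by sheaves on the Bruhat graph. Duality and translation are easy to see on bimodules, while sheaves can be computed one vertex at a time. Fiebig showed in \cite{Fie} that the two pictures agree. The purpose of this article is to obtain his result, and his application of it, by elementary means.

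Let $V$ be a reflection faithful representation of a Coxeter system $(\CW,\CS)$ over a field of characteristic $\neq 2$, and let $S$ be the symmetric algebra of $V^\ast$. These data determine an exact category $\CV$ of modules with a Verma flag over the structure algebra, and Soergel's category $\CF_\nabla$ of $S$-bimodules. We show that $\CV$ and $\CF_\nabla$ are equivalent (Theorem \ref{equiv}), that the projective objects are the special bimodules (Theorem \ref{proj}), and that the indecomposable projectives $B(x)$ are given by the Braden--MacPherson algorithm (Theorem \ref{BMP}). For universal Coxeter systems it follows that the characters of the $B(x)$ form the Kazhdan--Lusztig basis (Theorem \ref{univ}). These are Theorems 4.3, 6.1 and 6.3, Corollary 6.5 and Theorem 9.3 of \cite{Fie}, and we prove them without additional hypotheses.

The proofs in \cite{Fie} depend on Soergel's computation of extensions between twisted diagonals and on his lemma on reordering filtrations \cite[Lemmas 5.8 and 6.3]{Soe}, which remain the usual tools (cf.~\cite[Section 3]{XZ}). They also use the localization theory of \cite{FieV}, a second moment graph for each simple reflection, the projectives in a larger exact category of reflexive modules and, in the universal case, Deodhar's inequality. Abe \cite{Abe} later compared special bimodules with modules over the structure algebra for more general representations, by way of dihedral morphisms and light leaves. The universal case was reproved by Libedinsky in unpublished work, and by Elias and Libedinsky \cite{EL}, who construct Jones--Wenzl idempotents in the diagrammatic category. Elias and Williamson \cite{EW} proved Soergel's conjecture for every Coxeter system by Hodge theory, for suitable real representations. These later works contain much that is not recovered here.

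We use none of these results. Two observations take their place. First, Lagrange interpolation shows that membership in a bimodule that is free over $S$ can be tested on the edges of the Bruhat graph (Lemma \ref{glue}). Statements of this kind go back to Chang and Skjelbred \cite{CS}. Versions for $\CF_\nabla$ and for modules over the structure algebra are in \cite[Proposition 4.4]{Fie} and \cite{FieV}. The point here is that the proof needs neither a flag nor an action of the structure algebra. So the lemma can come first, and it yields both that action and the reordering of flags. Secondly, a translation functor can be moved from one factor of a tensor product over $S\otimes S$ to the other. This reduces the Braden--MacPherson conditions on stalks and edges to a tautology at the identity element (Proposition \ref{stalks}). The model for this step is Soergel's use of adjunction in the proof of his Hom formula. Our treatment of translation functors and the construction of $B(x)$ follow the familiar lines of \cite{Soe,Fie}.

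Apart from basic algebra we assume only textbook properties of the Bruhat order and, for the last theorem, three identities from \cite{KL} that are stated in Section \ref{hecke}.

\section{Lattices and Verma flags}

\subsection{Reflection faithful representations}
Let $(\CW,\CS)$ be a Coxeter system with length function $l$, Bruhat order $\leq$ and set of reflections $\CT$. Throughout, $k$ is a field of characteristic $\neq2$ and $V$ is a \emph{reflection faithful} representation over $k$. This means that $V$ is finite dimensional and faithful, and that the reflections are the only elements, and all the elements, whose fixed space is a hyperplane. For $t\in\CT$ let $\alpha_t\in V^\ast$ be an equation of this hyperplane.

An \emph{edge} is a subset $\{x,tx\}$ of $\CW$ with $t\in\CT$, and $\alpha_t$ is its \emph{label}. The two vertices of an edge are comparable, and their lengths have different parity. The hypothesis on $V$ will be used in the following form. For $x\neq y$,
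\begin{equation}\tag{$\ast$}
\{x\lambda-y\lambda\mid\lambda\in V^\ast\}\quad
\begin{cases}
\text{equals $k\alpha_t$,}&\text{if $y=tx$ with $t\in\CT$,}\\
\text{has dimension $\geq2$,}&\text{if $\{x,y\}$ is not an edge.}
\end{cases}
\end{equation}
Indeed, this space is the annihilator of the fixed space of $yx^{-1}$ in $V$.

\subsection{Lattices}
Let $S=S(V^\ast)$, with $V^\ast$ in degree $2$, let $Q$ be its quotient field, and put $R=S\otimes_kS$. A \emph{bimodule} is a finitely generated graded $R$-module. Morphisms have degree zero, and $M\{j\}$ denotes the shift whose component of degree $n$ is the component of degree $n+j$ of $M$. We regard bimodules as $S$-modules via the \emph{right} action and set $M_Q=M\otimes_SQ$. The word \emph{free} will mean graded free of finite rank over $S$. Graded direct summands of free modules are free.

For $x\in\CW$ define an algebra map $R\to S$, $r\mapsto r_x$, by $(f\otimes g)_x=(xf)g$. Let $M(x)$ be the bimodule $S$ on which $r$ acts as $r_x$. The induced maps $R_Q\to Q$ of $Q$-algebras are pairwise distinct, so their kernels $\fm_x$ are distinct maximal ideals. Let $M_Q^x\subset M_Q$ be the subspace annihilated by $\fm_x$.

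\begin{definition}
A \emph{lattice} is a bimodule $M$ that is finitely generated and torsion free over $S$ and satisfies $M_Q=\bigoplus_{x\in\CW}M_Q^x$.
\end{definition}

Every morphism of lattices respects these decompositions. We write $m_x$ for the components of $m\in M_Q$, and $\supp M$ for the finite set of all $x$ with $M_Q^x\neq0$. For $I\subset\CW$ let $M_I\subset M$ consist of the elements that vanish outside $I$, and let $M^I=M/M_{\CW\setminus I}$ be the image of $M$ in $\bigoplus_{x\in I}M_Q^x$. Both are lattices. We call $M^x=M^{\{x\}}$ the \emph{stalk} at $x$.

\subsection{Modules over the structure algebra}\label{struc}
The \emph{structure algebra} $\CZ$ is the graded $S$-algebra of families $(z_x)_{x\in\CW}$ in $S$ with $z_x\equiv z_{tx}\bmod\alpha_t$ for all $x\in\CW$ and $t\in\CT$. The rule $r\mapsto(r_x)$ is a homomorphism $R\to\CZ$. For an edge $E=\{x,tx\}$ put
$$
\CZ(E)=\{(z_x,z_{tx})\in S\oplus S\mid z_x\equiv z_{tx}\bmod\alpha_t\}=S(1,1)\oplus S(0,\alpha_t).
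$$
The map $R\to\CZ(E)$ sends $\lambda\otimes1-1\otimes x\lambda$ to $(0,tx\lambda-x\lambda)$, so it is surjective by $(\ast)$.

Let $\CZ\text{-mod}^f$ consist of the graded $\CZ$-modules, finitely generated and torsion free over $S$, on which $\CZ$ acts through its image $\CZ^A\subset\bigoplus_{x\in A}S$ for some finite $A\subset\CW$. By the Chinese remainder theorem $R_Q\to\bigoplus_{x\in A}Q$ is onto, so $\CZ^A_Q=\bigoplus_{x\in A}Q$. Hence such a module is a lattice on which $\CZ$ acts by $z(m_x)=(z_xm_x)$. In other words, restriction to $R$ identifies $\CZ\text{-mod}^f$ with the full subcategory of those lattices $M$ that are stable under this action of $\CZ$ on $M_Q$.

\begin{definition}[\cite{Fie}]
The category $\CV$ of \emph{modules with a Verma flag} consists of all $M\in\CZ\text{-mod}^f$ such that $M^\Omega$ is free for each upwardly closed $\Omega\subset\CW$. A sequence $M_1\to M_2\to M_3$ in $\CV$ is \emph{short exact} if $0\to M_1^\Omega\to M_2^\Omega\to M_3^\Omega\to0$ is exact for each such $\Omega$. An object $P$ is \emph{projective} if $\Hom(P,\cdot)$ preserves short exact sequences.
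\end{definition}

In \cite{Fie} the index set is a regular orbit in $V$, which is identified with $\CW$. We write $\CV^\circ$ for the category, with its short exact sequences, that is defined in the same way by the opposite of the Bruhat order.

\section{Interpolation}

\subsection{Gluing along edges}

\begin{lemma}\label{glue}
Let $M$ be a free lattice and $g\in M_Q$. Suppose that on each vertex and on each edge, $g$ has the same components as some element of $M$. Then $g\in M$.
\end{lemma}

\begin{proof}
Fix a prime element $p\in S$. It suffices to find $c\in S$, not divisible by $p$, with $cg\in M$. For then no prime occurs in the denominators of the coordinates of $g$ in a basis of $M$.

Call $x,y\in\CW$ equivalent if $x\lambda\equiv y\lambda\bmod p$ for all $\lambda\in V^\ast$. The linear forms divisible by $p$ form a space of dimension at most one. So two distinct equivalent elements form an edge, by $(\ast)$. For reasons of parity, each class is therefore a vertex or an edge.

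Let $A=\supp M$ and let $C$ be a class that meets $A$. For $w\in A\setminus C$ choose $\lambda_w\in V^\ast$ with $x\lambda_w\not\equiv w\lambda_w\bmod p$ for $x\in C$, and put
$$
u^C=\prod_{w\in A\setminus C}(\lambda_w\otimes1-1\otimes w\lambda_w)\in R.
$$
Then $u^C_x$ is zero for $x\in A\setminus C$ and prime to $p$ for $x\in C$. If $m\in M$ agrees with $g$ on $C$, then $u^Cg=u^Cm\in M$. So $u=\sum_Cu^C$ satisfies $ug\in M$, and $c=\prod_{x\in A}u_x$ is prime to $p$. Expanding the identity $\prod_{x\in A}(1\otimes u_x-u)\cdot g=0$ gives $cg\in Rug\subset M$.
\end{proof}

\begin{corollary}\label{stable}
Every free lattice is stable under $\CZ$. Hence $\CV$ is the category of all lattices $M$ such that $M^\Omega$ is free for each upwardly closed $\Omega$, and likewise for $\CV^\circ$.
\end{corollary}

\begin{proof}
Let $z\in\CZ$ and $m\in M$. On a given vertex or edge, $z$ agrees with some $r\in R$ by Section \ref{struc}, so $zm$ agrees there with $rm\in M$.
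\end{proof}

\subsection{Reordering a flag}\label{reorder}
In this subsection $\preceq$ is either the Bruhat order or its opposite, $\CV(\preceq)$ is accordingly $\CV$ or $\CV^\circ$, and \emph{open} means upwardly closed for $\preceq$. For a lattice $M$ set
$$
M^{[y]}=\ker(M^{\succeq y}\to M^{\succ y})=\{m_y\mid m\in M,\ m_w=0\text{ for all }w\succ y\}.
$$
A \emph{list} for $M$ is a sequence $y_1,\dots,y_n$ of distinct elements of $\CW$ that contains $\supp M$ and in which $y_i\prec y_j$ implies $i<j$. Given a list, put
$$
M^{(i)}=M^{\{y_i,\dots,y_n\}},\qquad L_i(M)=\ker(M^{(i)}\to M^{(i+1)}).
$$
Clearly $L_i(M)\subset M^{[y_i]}$.

\begin{proposition}[cf.~{\cite[Lemma 6.3]{Soe}}]\label{flag}
Fix a list for a lattice $M$. Then $M\in\CV(\preceq)$ if and only if all $L_i(M)$ are free. In this case $L_i(M)=M^{[y_i]}$, and for open $\Omega$ the module $M^\Omega$ has a filtration, natural in $M$, whose subquotients are the $M^{[y_i]}$ with $y_i\in\Omega$.
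\end{proposition}

\begin{proof}
Each $M^{(i)}$ is of the form $M^\Omega$ with $\Omega$ open. So for $M\in\CV(\preceq)$ the module $L_i(M)$ is the kernel of a surjection of free modules, and hence free.

Conversely, let all $L_i(M)$ be free. Then so are all $M^{(i)}$. Put $y=y_i$ and suppose that $m\in M$ vanishes at all $w\succ y$. We apply Lemma \ref{glue} to $M^{(i)}$ and $g=m_y$. On a vertex or edge that does not contain $y$, the element $g$ agrees with $0$. On one that contains $y$, it agrees with the image of $m$ in $M^{(i)}$, because a neighbour of $y$ is either $\succ y$ or not among $y_i,\dots,y_n$. Hence $m_y\in L_i(M)$, and we get $L_i(M)=M^{[y_i]}$.

Now let $\Omega$ be open and $\Omega_i=\Omega\cap\{y_i,\dots,y_n\}$. The kernel of $M^{\Omega_i}\to M^{\Omega_{i+1}}$ is zero if $y_i\notin\Omega$. Otherwise it lies between $L_i(M)$ and $M^{[y_i]}$, so it equals both. This gives the filtration and shows that $M^\Omega$ is free.
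\end{proof}

\begin{corollary}\label{exact}
\begin{enumerate}
\item A sequence $M_1\to M_2\to M_3$ in $\CV(\preceq)$ is short exact if and only if $0\to M_1^{[y]}\to M_2^{[y]}\to M_3^{[y]}\to0$ is exact for all $y$.
\item If $M\in\CV(\preceq)$ and $\Omega$ is open, then $M_{\CW\setminus\Omega}\to M\to M^\Omega$ is a short exact sequence in $\CV(\preceq)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The condition is necessary by the snake lemma. If it holds, then $M_1\to M_3$ is zero, since $M_1^{[y]}$ spans $(M_1)_Q^y$. So $0\to M_1^\Omega\to M_2^\Omega\to M_3^\Omega\to0$ is a complex, and by the proposition it has a finite filtration with exact subquotients.

(2) Take a list in which the elements of $\Omega$ come last. Then $L_i$ turns one of the two maps into an isomorphism and the remaining term into zero. Apply the proposition and (1).
\end{proof}

From now on $M^{[y]}$ refers to the Bruhat order.

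\section{Soergel's filtered bimodules}

Let $\Gr(x)\subset\operatorname{Spec}R=V\times V$ be the twisted diagonal $\{(x^{-1}v,v)\}$. Its ideal is the kernel of $r\mapsto r_x$, so its coordinate ring is $M(x)$. For a bimodule $M$ let $M_{\leq i}$ be the submodule of elements with support in $\bigcup_{l(x)\leq i}\Gr(x)$.

\begin{definition}[\cite{Soe}]
A bimodule $M$ belongs to $\CF_\nabla$ if it is supported on finitely many $\Gr(x)$ and each $M_{\leq i}/M_{\leq i-1}$ is a finite direct sum of shifts of bimodules $M(x)$ with $l(x)=i$.
\end{definition}

As we take supports in $\operatorname{Spec}R$, the field need not be infinite.

\begin{theorem}\label{equiv}
Restriction along $R\to\CZ$ is an equivalence $\CV\cong\CF_\nabla$.
\end{theorem}

\begin{proof}
Both are full subcategories of the category of bimodules, and we show that they have the same objects. An element $m$ of a lattice has support $\bigcup_{m_x\neq0}\Gr(x)$. So for lattices we have $M_{\leq i}=M_{\{x\mid l(x)\leq i\}}$.

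Let $M\in\CF_\nabla$. Then $M$ is free. Each $x$ occurs in at most one step of the filtration, so $M_Q$ is annihilated by a product of distinct ideals $\fm_x$. By the Chinese remainder theorem $M$ is a lattice. List its support by increasing length. Then $L_j(M)$ is the sum of the shifts of $M(y_j)$ that occur in step $l(y_j)$, so it is free. By Proposition \ref{flag}, $M\in\CV$.

Let $M\in\CV$. Taking components embeds $M_{\leq i}/M_{\leq i-1}$ into $\bigoplus_{l(x)=i}M^{[x]}$, and each $M^{[x]}$ is a sum of shifts of $M(x)$. Given $x$ of length $i$, choose a list by increasing length in which $x$ is the first element of length $i$. Proposition \ref{flag} shows that the image contains the summand $M^{[x]}$. So the embedding is onto and $M\in\CF_\nabla$.
\end{proof}

\section{Translation}

Fix $s\in\CS$. As $\operatorname{char}k\neq2$, we have $s\alpha_s=-\alpha_s$ and $S=S^s\oplus\alpha_sS^s$. For a bimodule $M$ we use the left action to define
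$$
\vartheta_sM=S\{1\}\otimes_{S^s}M=(1\otimes M)\oplus(\alpha_s\otimes M).
$$
Let $DM=\bigoplus_j\Hom_S(M,S\{j\})$ be the graded dual, with $R$ acting through $M$. On free lattices $D$ is a duality that preserves supports and reverses shifts.

\subsection{Formal properties}

\begin{lemma}[cf.~{\cite[Proposition 5.10]{Soe}}]\label{formal}
There are natural isomorphisms
\begin{enumerate}
\item $\Hom(\vartheta_sM,N)\cong\Hom(M,\vartheta_sN)$ and $D\vartheta_sM\cong\vartheta_sDM$,
\item $(\vartheta_sM)\otimes_RN\cong M\otimes_R(\vartheta_sN)$, the last one as $S$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\alpha_s$ in a product defines a perfect $S^s$-bilinear form on $S$ of degree $-2$. So $S\{1\}$ is isomorphic, as an $S$-module, to its graded $S^s$-dual, and $\vartheta_sN$ is the graded module of $S^s$-linear maps $S\{1\}\to N$. Now (1) is the tensor--Hom adjunction. Both sides of (2) equal $(M\otimes_{S^s\otimes S}N)\{1\}$.
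\end{proof}

\subsection{Translation of flags}

\begin{proposition}\label{trans}
The functor $\vartheta_s$ preserves $\CV$ and $\CV^\circ$ and their short exact sequences. For $M\in\CV$ and $y<ys$ there is an exact sequence $0\to M^{[y]}\to N\to M^{[ys]}\to0$ of $S$-modules such that
$$
(\vartheta_sM)^{[ys]}\cong N\{1\},\qquad(\vartheta_sM)^{[y]}\cong N\{-1\}.
$$
\end{proposition}

\begin{proof}
Let $M$ be in $\CV$ or $\CV^\circ$. For $y\in\CW$ put $K=M_Q^y\oplus M_Q^{ys}$ and $\beta=y\alpha_s$. An element $f\in S^s$ acts on $K$ from the left as the scalar $yf=ysf$. So there is a map
$$
S\otimes_{S^s}K\to K\oplus K,\qquad f\otimes a\mapsto\bigl((yf)a,(ysf)a\bigr).
$$
It sends $1\otimes a+\alpha_s\otimes b$ to $(a+\beta b,a-\beta b)$, so it is bijective. Hence $\vartheta_sM$ is a lattice, and the two copies of $K$ are its components at $y$ and $ys$.

Arrange the cosets $\{w,ws\}$ that meet $\supp M$ by increasing minimal length, and write the shorter element of each coset first. This is a list for the Bruhat order, since $w\mapsto\min(w,ws)$ is order preserving \cite[Proposition 2.5.1]{BB}. Read backwards, it is a list for the opposite order.

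In the appropriate list let $y_i=y$ and $y_{i+1}=ys$, and put
$$
N=\ker(M^{(i)}\to M^{(i+2)})\subset K.
$$
There is a natural exact sequence $0\to L_i(M)\to N\to L_{i+1}(M)\to0$. By Section \ref{reorder}, $N$ is free and is an exact functor of $M$. An element $1\otimes m+\alpha_s\otimes m'$ vanishes at $y_{i+2},\dots,y_n$ if and only if $m$ and $m'$ do. The components of such elements at $y$ and $ys$ are thus the pairs $(a+\beta b,a-\beta b)$ with $a,b\in N$. We read off
$$
L_{i+1}(\vartheta_sM)=N\{1\},\qquad L_i(\vartheta_sM)=(2\beta N)\{1\}\cong N\{-1\},
$$
naturally in $M$. All claims follow from Proposition \ref{flag} and Corollary \ref{exact}.
\end{proof}

\section{Projectives and special bimodules}

Bimodules have finite dimensional endomorphism rings. So the Krull--Schmidt theorem holds for them, and an indecomposable bimodule has a local endomorphism ring. A \emph{Bott--Samelson bimodule} is a shift of some $\vartheta_{s_n}\cdots\vartheta_{s_1}M(e)$ with $s_i\in\CS$. Following \cite{Soe}, a bimodule is \emph{special} if its class in the split Grothendieck group lies in the subgroup generated by the Bott--Samelson bimodules.

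\begin{theorem}\label{proj}
\begin{enumerate}
\item For each $x\in\CW$ there is, up to isomorphism, exactly one indecomposable projective $B(x)\in\CV$ with $\supp B(x)\subset\{\leq x\}$ and $B(x)^x\cong S\{l(x)\}$. It satisfies $DB(x)\cong B(x)$.
\item Every projective object is a finite direct sum of shifts of the $B(x)$.
\item The projective objects of $\CV\cong\CF_\nabla$ are precisely the special bimodules.
\end{enumerate}
\end{theorem}

\begin{proof}
The space $\Hom(M(e),M)$ is the degree zero part of $M_{\{e\}}=M^{[e]}$, so $M(e)$ is projective. Since each $\vartheta_s$ is exact and self-adjoint, all Bott--Samelson bimodules are projective objects of $\CV$, and so are their direct summands.

Choose a reduced expression $x=s_1\cdots s_n$ and put $Y(x)=\vartheta_{s_n}\cdots\vartheta_{s_1}M(e)$. By Proposition \ref{trans} its support lies in $\{\leq x\}$ and its stalk at $x$ is $S\{n\}$. So in a decomposition into indecomposables exactly one summand has $x$ in its support. We call it $B(x)$. As $Y(x)$ is self-dual by Lemma \ref{formal}, so is $B(x)$. For the remaining claims we need a criterion for splitting off this object.

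\begin{lemma}\label{split}
Let $P$ be projective, and let $\varphi\colon P^y\to S\{j\}$ be a map of graded $S$-modules whose restriction to $P^{[y]}$ is onto. Then a shift of $B(y)$ is a direct summand of $P$.
\end{lemma}

\begin{proof}
After shifting $P$ we may take the target of $\varphi$ to be $X=B(y)^y=B(y)^{\geq y}$. Let $\pi\colon B(y)\to X$ be the projection, and choose $\iota\colon X\to P^{[y]}\subset P^{\geq y}$ with $\varphi\iota=\operatorname{id}$. Both $\varphi$ and $\iota$ are $R$-linear, since $r\in R$ acts on $X$ and $P^y$ as $r_y$. By Corollary \ref{exact} (2) and projectivity, $\iota\pi$ lifts to $f\colon B(y)\to P$, and $P\to P^y\xrightarrow{\varphi}X$ lifts to $g\colon P\to B(y)$. Then $\pi gf=\pi$. So $gf$ is not nilpotent, and hence it is invertible in $\End(B(y))$.
\end{proof}

Let $P$ be an indecomposable projective and let $y$ be maximal in $\supp P$. Then $P^y=P^{[y]}$ is free and non-zero, so $P$ is a shift of $B(y)$ by the lemma. This proves (2) and the uniqueness in (1).

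By (2), $Y(x)$ is the sum of $B(x)$ and of shifts of objects $B(y)$ with $y<x$. By induction each $B(x)$, and hence each projective, is special. Conversely, by the Krull--Schmidt theorem a special bimodule is a summand of a sum of Bott--Samelson bimodules, so it is projective.
\end{proof}

\subsection{Stalks and edges}
This is the place where the opposite order is needed.

\begin{proposition}\label{stalks}
Let $P\in\CV$ be projective.
\begin{enumerate}
\item Each stalk $P^y$ is free.
\item If $E=\{y,w\}$ is an edge with $y<w$ and label $\alpha$, then the kernel of $P^{\{y,w\}}\to P^y$ is $\alpha P^w$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a lattice $N$ let $\langle P,N\rangle$ be the quotient of $P\otimes_RN$ by its $S$-torsion. It is the image of $P\otimes_RN$ in
$$
(P\otimes_RN)_Q=\bigoplus_xP_Q^x\otimes_QN_Q^x.
$$
We claim that $\langle P,\cdot\rangle$ is exact on $\CV^\circ$ and takes free values there. By Theorem \ref{proj} and additivity we may assume $P=\vartheta_{s_n}\cdots\vartheta_{s_1}M(e)$. Then Lemma \ref{formal} (2) gives
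$$
\langle P,N\rangle\cong\langle M(e),\vartheta_{s_1}\cdots\vartheta_{s_n}N\rangle=(\vartheta_{s_1}\cdots\vartheta_{s_n}N)^e,
$$
naturally in $N$. The $\vartheta_{s_i}$ are exact functors on $\CV^\circ$, and $\{e\}$ is open for the opposite order. So the claim holds by the definition of $\CV^\circ$.

Since $\langle P,M(y)\rangle=P^y$, we obtain (1). The lattice $\CZ(E)$ lies in $\CV^\circ$, and by Corollary \ref{exact} (2) the sequence
$$
S(0,\alpha)\to\CZ(E)\to M(y)
$$
is short exact there. Apply $\langle P,\cdot\rangle$. As $(1,1)$ generates $\CZ(E)$ over $R$, the second map becomes $P^{\{y,w\}}\to P^y$, and the first acquires the image $\alpha P^w$. This is (2).
\end{proof}

\subsection{Braden--MacPherson sheaves}
A \emph{sheaf} $\SM$ on the Bruhat graph consists of graded $S$-modules $\SM^y$ for the vertices, graded $S/\alpha S$-modules $\SM^E$ for the edges $E$ with label $\alpha$, and maps $\rho_{y,E}\colon\SM^y\to\SM^E$ for $y\in E$. Its \emph{sections} $\Gamma(\Omega,\SM)$ over $\Omega\subset\CW$ are the families $(m_y)_{y\in\Omega}$ with $\rho_{y,E}(m_y)=\rho_{w,E}(m_w)$ for all edges $E=\{y,w\}\subset\Omega$. Let $\SM^{\delta y}$ be the image of $\Gamma(\{>y\},\SM)$ in $\bigoplus_E\SM^E$, where $E$ runs over the edges with lower vertex $y$.

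The sheaf $\SB=\SB(x)$ of \cite{BMP} is defined, up to isomorphism, by the following downward recursion.
\begin{itemize}
\item[(a)] $\SB^x=S$, and $\SB^y=0$ unless $y\leq x$.
\item[(b)] If $E$ has upper vertex $w$ and label $\alpha$, then $\rho_{w,E}$ is the quotient map onto $\SB^E=\SB^w/\alpha\SB^w$.
\item[(c)] For $y<x$, the maps $\rho_{y,E}$ along the edges with lower vertex $y$ are the components of a graded projective cover $\SB^y\to\SB^{\delta y}$.
\end{itemize}

\begin{theorem}\label{BMP}
Put $B=B(x)\{-l(x)\}$. One can identify the stalks of $B$ with those of $\SB(x)$ in such a way that $B^\Omega=\Gamma(\Omega,\SB(x))$ for all upwardly closed $\Omega$. In particular, $B$ is the $\CZ$-module of global sections of $\SB(x)$.
\end{theorem}

\begin{proof}
Define a sheaf $\SM$ by $\SM^y=B^y$, by rule (b), and by
$$
\rho_{y,E}(m_y)=m_w\bmod\alpha B^w\qquad(m\in B)
$$
for an edge $E=\{y,w\}$ with $y<w$ and label $\alpha$. By Proposition \ref{stalks} (2) this is well defined, and a pair in $B^y\oplus B^w$ is a section over $E$ if and only if it comes from $B$. So Lemma \ref{glue}, applied to the free lattice $B^\Omega$, gives $\Gamma(\Omega,\SM)=B^\Omega$.

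Only (c) remains to be checked. Let $y<x$. Since $B$ maps onto both $B^y$ and $\Gamma(\{>y\},\SM)$, the image of $B^y$ in $\bigoplus_E\SM^E$ is $\SM^{\delta y}$. The kernel consists of the sections over $\{\geq y\}$ that vanish on $\{>y\}$, so it is $B^{[y]}$. The module $B^y$ is free by Proposition \ref{stalks} (1). If $B^y\to B^y/B^{[y]}$ were not a projective cover, then $B^{[y]}$ would contain a member of a homogeneous basis of $B^y$. Lemma \ref{split}, applied to the corresponding coordinate function, would split off a shift of $B(y)$. This is impossible, as $B$ is indecomposable and $x\notin\supp B(y)$.
\end{proof}

We need the outcome of the first two steps of the recursion. It is known (cf.~\cite{La}, and \cite{FieM} for a general criterion), and we include a direct argument.

\begin{corollary}\label{two}
If $y<x$ and $l(x)-l(y)=2$, then $B(x)^y$ is a cyclic $S$-module.
\end{corollary}

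\begin{proof}
There are exactly two elements $a,b$ strictly between $y$ and $x$ \cite[Lemma 2.7.3]{BB}. The sets $\{a,x\}$ and $\{b,x\}$ are edges, with labels $\alpha$ and $\beta$ say, and $\{a,b\}$ is not an edge. The stalks of $B=B(x)\{-l(x)\}$ at $a$ and $b$ are the projective covers of $S/\alpha S$ and $S/\beta S$. So, in the coordinates $x,a,b$,
$$
B^{>y}=S(1,1,1)\oplus S(0,\alpha,0)\oplus S(0,0,\beta).
$$
For $\lambda\in V^\ast$ we have
$$
(\lambda\otimes1-1\otimes x\lambda)(1,1,1)=(0,a\lambda-x\lambda,b\lambda-x\lambda).
$$
By $(\ast)$ for the pair $a,b$, these vectors form a space of dimension at least two, which must be $k(0,\alpha,0)\oplus k(0,0,\beta)$. Hence $B^{>y}=B^{\geq y}/B^{[y]}$ is cyclic over $R$. On its quotient $B^y/B^{[y]}$ each $r\in R$ acts as $r_y$. So this quotient is cyclic over $S$, and so is its projective cover $B^y$.
\end{proof}

\section{Characters}\label{hecke}

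Let $\CH$ be the Hecke algebra over $\DZ[v,v^{-1}]$, with standard basis $\{\tilde T_x\}$ and Kazhdan--Lusztig basis $C'_x=\sum_{y\leq x}h_{y,x}\tilde T_y$, normalized as in \cite{Soe,Fie}. Thus $h_{x,x}=1$ and $h_{y,x}\in v\DZ[v]$ for $y<x$. For $s\in\CS$ and $y<ys$ we have
$$
\tilde T_yC'_s=\tilde T_{ys}+v\tilde T_y,\qquad\tilde T_{ys}C'_s=v^{-1}\tilde T_{ys}+\tilde T_y.
$$
Let $\mu(y,x)$ be the coefficient of $v$ in $h_{y,x}$. We take the following facts from \cite[Section 2]{KL}. Here $s,t\in\CS$.
\begin{itemize}
\item[(K1)] If $w<ws$, then $C'_wC'_s=C'_{ws}+\sum_{y<w,\ ys<y}\mu(y,w)C'_y$.
\item[(K2)] If $y<w$, $wt<w$ and $yt>y$, then $\mu(y,w)$ is $1$ for $y=wt$ and $0$ otherwise.
\item[(K3)] If $y<x$ and $l(x)-l(y)=2$, then $h_{y,x}=v^2$.
\end{itemize}

Put $\udim\bigoplus_iS\{j_i\}=\sum_iv^{-j_i}$. The \emph{character} of $M\in\CV$ is
$$
h(M)=\sum_yv^{l(y)}\udim(M^{[y]})\,\tilde T_y.
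$$
It is additive, and all its coefficients are non-negative. Let $y<ys$, and let $f$ and $g$ be the coefficients of $\tilde T_y$ and $\tilde T_{ys}$ in $h(M)$. By Proposition \ref{trans} the corresponding coefficients of $h(\vartheta_sM)$ are $vf+g$ and $f+v^{-1}g$. Hence
$$
h(\vartheta_sM)=h(M)\,C'_s.
$$

\section{The universal case}

The system $(\CW,\CS)$ is \emph{universal} if $st$ has infinite order for all $s\neq t$ in $\CS$. Reduced expressions are then unique, so each $w\neq e$ has exactly one $t\in\CS$ with $wt<w$.

\begin{theorem}\label{univ}
If $(\CW,\CS)$ is universal, then $h(B(x))=C'_x$ for all $x\in\CW$.
\end{theorem}

\begin{proof}
We use induction on $l(x)$, starting from $B(e)=M(e)$. Write $x=ws$ with $s\in\CS$ and $w<x$. If $w=e$, the sum in (K1) is empty. Otherwise $wt<w$ for some $t\neq s$ in $\CS$. Every $y$ with $ys<y$ then has $yt>y$, so by (K2) only $y=wt$ can contribute to the sum, and it can do so only with coefficient $1$. Thus
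$$
h(\vartheta_sB(w))=C'_wC'_s=C'_x+\varepsilon C'_y,
$$
where either $\varepsilon=0$, or $\varepsilon=1$ and $y<x$ has length $l(x)-2$.

By Theorem \ref{proj} and this formula, $\vartheta_sB(w)\cong B(x)\oplus P$, where $P$ is a sum of objects $B(z)\{j\}$ with $z<x$. Both $\vartheta_sB(w)$ and $B(x)$ are self-dual, hence so is $P$. So if $B(z)\{j\}$ occurs in $P$, then $B(z)\{-j\}$ does, and $v^{-|j|}$ appears in the coefficient of $\tilde T_z$ in $C'_x+\varepsilon C'_y$. That coefficient lies in $\varepsilon+v\DZ[v]$ for $z=y$ and in $v\DZ[v]$ otherwise. Therefore either $P=0$, or $\varepsilon=1$ and $P\cong B(y)$.

If $\varepsilon=0$, we are done. Let $\varepsilon=1$. If $P$ were zero, then by (K3) the coefficient of $\tilde T_y$ in $h(B(x))$ would be $v^2+1$. The submodule $B(x)^{[y]}$ of $B(x)^y$ would have rank two, contrary to Corollary \ref{two}. So $P\cong B(y)$, and by induction
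$$
h(B(x))=C'_x+C'_y-h(B(y))=C'_x.\qedhere
$$
\end{proof}

\end{document}
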